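\documentclass[12pt,reqno]{amsart}
\usepackage{enumerate}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Abstract Witt Rings and Projective Spaces]{Abstract Witt Rings,
Projective Spaces, and the Elementary Type Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the abstract Witt rings, of any cardinality, in which any
two value groups of anisotropic forms $\langle 1,-a\rangle$ coincide or
meet trivially. Up to group ring extensions they are $\Z$, the totally
degenerate rings, and rings $W(F/E)$ attached to purely inseparable
extensions in characteristic $2$. Marshall's elementary type conjecture
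and the Arason--Pfister property follow for this class. We also obtain
a restriction on the slots of a single quaternion form in any finitely
generated abstract Witt ring. The general conjecture is not settled.
\end{abstract}

\maketitle

Let $R$ be an abstract Witt ring with group $G$ of one-dimensional
forms. For $a\in G$ let $D(a)$ be the group of elements represented by
$\langle 1,-a\rangle$. The pair $(G,-1)$ and the groups $D(a)$ determine
$R$.

Around 1980 M.~Marshall asked whether every finitely generated abstract
Witt ring is of elementary type, that is, obtained from $\Z$, $\Z/2\Z$,
$\Z/4\Z$ and the rings of local type by direct products and group ring
extensions \cite{M1}, \cite{M2}. He proved this for reduced rings. Other
cases are known under bounds on the order of $G$, as in \cite{CM}, or
on the indices of the groups $D(a)$; see \cite{FY} and the survey
\cite{M2}. A second question from \cite{M1} is whether the Hauptsatz of
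Arason and Pfister holds in every abstract Witt ring.

P.~Pstr\k{a}gowski has very recently proved the Galois-theoretic
elementary type conjecture for fields \cite{P}. His proof constructs
valuations from the addition of the field, and it does not apply to
abstract Witt rings.

In this paper we answer both questions for one class of rings, with no
bound on the order of $G$ or on the indices of the $D(a)$. We do not
answer either question in general. The class consists of the rings in
which distinct groups $D(a)$ meet trivially. Apart from the obvious
examples, such a ring turns out to have a field behind it. The cosets
of the groups $D(a)$ are the lines of a projective space, and the action
of $G$ forces this space to come from an inseparable extension in
characteristic $2$. Finite fields are perfect, so there are no further
finite examples.

The passage from a multivalued addition to a projective space goes back
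to Prenowitz \cite{Pr}. The passage from an abelian group acting
regularly on a projective space to a field is due to Karzel and Ellers.
Connes and Consani treat both in the language of hyperrings \cite{CC}.
We include a direct proof of the case that we need. Baeza and Moresi
studied how a field of characteristic $2$ is recovered from its Witt
ring \cite{BM}; here no field is given in advance. The counting in the
last section is in the tradition of Fitzgerald and Yucas \cite{FY}, and
its eigenvalue argument is that of Baer \cite{B} and of the friendship
theorem \cite{ERS}.

\section{Main Theorems}

An \emph{abstract Witt ring} is a commutative ring $R$ together with a
subgroup $G\subset R^\times$ of exponent at most $2$ which contains $-1$
and generates $R$ additively, subject to the two axioms below. We write
$I$ for the ideal generated by the elements $a+b$ with $a,b\in G$, and
we denote by AP($k$) the statement
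\begin{equation*}
    a_1+\dots+a_n\in I^k,\quad a_i\in G,\quad n<2^k
    \quad\Longrightarrow\quad a_1+\dots+a_n=0.
\end{equation*}
\begin{enumerate}[(W1)]
    \item $R\neq 0$, and AP(1) and AP(2) hold.
    \item If $a_1+\dots+a_n=b_1+\dots+b_n$ with $n\ge 3$ and
    $a_i,b_i\in G$, then there are $a,b,c_3,\dots,c_n\in G$ with
    $a_2+\dots+a_n=a+c_3+\dots+c_n$ and $a_1+a=b_1+b$.
\end{enumerate}
We have
\begin{equation*}
    D(a)=\{b\in G : (1-a)(1-b)=0\}.
\end{equation*}
The ring $R$ is \emph{totally degenerate} if $D(a)=G$ for all $a$. We
call $R$ \emph{partitioned} if for all $a,b\in G\setminus\{1\}$,
\begin{equation*}
    D(a)=D(b)\qquad\text{or}\qquad D(a)\cap D(b)=\{1\}.
\end{equation*}

Let $F$ be a field of characteristic $2$, let $W(F)$ be its Witt ring of
symmetric bilinear forms, and let $E$ be a field with
$F^2\subset E\subset F$. We set
\begin{equation*}
    W(F/E)=W(F)/J_E,\qquad
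    J_E=\big(\langle 1,e\rangle : e\in E^\times\big).
\end{equation*}
We show in section~\ref{se:rel} that this is an abstract Witt ring with
group $F^\times/E^\times$.

\begin{theorem}\label{th:main}
    An abstract Witt ring is partitioned if and only if it is
    isomorphic to a group ring $R_0[\Delta]$, where $\Delta$ is a group
    of exponent at most $2$ and $R_0$ is one of the following:
    \begin{enumerate}
        \item the ring $\Z$;
        \item a totally degenerate abstract Witt ring;
        \item\label{it:insep} a ring $W(F/E)$ with $[F:E]\ge 4$.
    \end{enumerate}
\end{theorem}

\begin{corollary}\label{co:et}
    Every finitely generated partitioned abstract Witt ring is of
    elementary type.
\end{corollary}

\begin{corollary}\label{co:ap}
    Every partitioned abstract Witt ring satisfies {\rm AP($k$)} for
    all $k$. In particular $\bigcap_k I^k=0$.
\end{corollary}

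When $G$ is finite, a hypothesis on a single quaternion form already has
consequences. For a nonzero element $\rho=(1-a)(1-b)$ of $R$, the set of
\emph{slots} of $\rho$ is
\begin{equation*}
    Q(\rho)=\{c\in G : \rho=(1-c)(1-x)\text{ for some }x\in G\}.
\end{equation*}

\begin{theorem}\label{th:slots}
    Let $R$ be any abstract Witt ring with $G$ finite, and let $\rho$
    have at least two slots. Suppose that $|D(a)\cap D(c)|=\lambda$ for
    all distinct $a,c\in Q(\rho)$. If $\lambda=1$, or if
    $-1\notin Q(\rho)$, then $|D(a)|\le 2\lambda$ for some
    $a\in Q(\rho)$.
\end{theorem}

\begin{remark*}
    The condition $-1\notin Q(\rho)$ always holds if $-1=1$ in $R$. The
    bound is attained by the rings of local type, where the groups
    $D(a)$, $a\neq 1$, are distinct subgroups of index $2$.
\end{remark*}

\section{Abstract Witt Rings and Bilinear Forms}

The group $D(a)$ is the stabilizer of $1-a$ in $G$. Directly from the
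definition,
\begin{equation}\label{eq:basic}
    -a\in D(a),\qquad b\in D(a)\iff a\in D(b),\qquad
    D(a)\cap D(b)\subset D(ab).
\end{equation}
We write $D\langle a_1,\dots,a_n\rangle$ for the set of $b_1\in G$ such
that $a_1+\dots+a_n=b_1+\dots+b_n$ for some $b_2,\dots,b_n\in G$. This
set does not depend on the order of the $a_i$. We use the following
standard results.

\begin{theorem}[{\cite[Chapters 2 and 4]{M1}}]\label{th:awr}
    Let $R$ be an abstract Witt ring.
    \begin{enumerate}
        \item\label{it:val} $D\langle x,y\rangle=xD(-xy)$, and
        $D\langle x,y,z\rangle$ is the union of the sets
        $D\langle x,v\rangle$ with $v\in D\langle y,z\rangle$.
        \item\label{it:pres} The kernel of $\Z[G]\to R$ is generated by
        $[1]+[-1]$ and the elements $([1]-[a])([1]-[b])$ with
        $b\in D(a)$.
        \item\label{it:slot} If $a,c\in Q(\rho)$, there is $x\in G$
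        with $\rho=(1-a)(1-x)=(1-c)(1-x)$.
        \item\label{it:nrd} The value set of the $2$-fold Pfister form
        $\rho$ is a subgroup of $G$, and it is the union of the groups
        $D(c)$ with $c\in Q(\rho)$.
    \end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Chapter I]{EKM}}]\label{th:bil}
    Let $F$ be a field of characteristic $2$.
    \begin{enumerate}
        \item\label{it:bpres} $W(F)$ is the quotient of
        $\F_2[F^\times/F^{\times 2}]$ by the ideal generated by the
        elements $(1+\langle t\rangle)(1+\langle 1+t\rangle)$,
        $t\neq 0,1$.
        \item\label{it:baniso} Each class in $W(F)$ contains a unique
        anisotropic form up to isometry, and all other forms in the
        class have larger dimension.
        \item\label{it:bpf} The Pfister form
        $\pi=\prod_{i=1}^j\langle 1,e_i\rangle$ is zero in $W(F)$ unless
        $[F^2(e_1,\dots,e_j):F^2]=2^j$. In that case $\pi$ is
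        anisotropic, and $\ann\pi$ is generated by the forms
        $\langle 1,e\rangle$ with $e\in F^2(e_1,\dots,e_j)^\times$.
        \item\label{it:bap} A form of dimension less than $2^k$ whose
        class lies in $I^k(F)$ is zero in $W(F)$.
    \end{enumerate}
\end{theorem}

We also need the theorem of Veblen and Young and the fundamental theorem
of projective geometry, in arbitrary dimension.

\begin{theorem}[{see \cite{FF}}]\label{th:vy}
    Suppose given a set of points and a family of subsets, called
    lines, such that
    \begin{enumerate}[(a)]
        \item two distinct points lie on exactly one line, and every
        line has at least three points;
        \item if $x,y,z,w$ are distinct and the line through $x,y$
        meets the line through $z,w$, then the line through $x,z$ meets
        the line through $y,w$;
        \item there are two disjoint lines.
    \end{enumerate}
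    Then the points and lines are the subspaces of dimensions $1$ and
    $2$ of a left vector space $V$, of dimension at least $4$, over a
    division ring $E$. Every collineation is induced by a semilinear
    bijection of $V$, unique up to multiplication by $E^\times$.
\end{theorem}

\section{The Rings $W(F/E)$}\label{se:rel}

\begin{proposition}\label{pr:rel}
    The ring $W(F/E)$ is a partitioned abstract Witt ring with group
    $F^\times/E^\times$, and
    \begin{equation*}
        D(a)=E(a)^\times/E^\times\qquad\text{for } a\in F\setminus E.
    \end{equation*}
    It satisfies {\rm AP($k$)} for every $k$.
\end{proposition}

\begin{proof}
    Let $\Pi$ be the set of anisotropic Pfister forms
    $\prod_{i=1}^j\langle 1,e_i\rangle$ with $j\ge 0$ and all $e_i\in E$.
    The fields $F^2(e_1,\dots,e_j)$ form a directed family with union
    $E$. By Theorem~\ref{th:bil}(\ref{it:bpf}),
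    \begin{equation}\label{eq:J}
        J_E=\bigcup_{\pi\in\Pi}\ann\pi.
    \end{equation}
    The same statement now shows that $\langle 1,a\rangle\in J_E$ if and
    only if $a\in E$, and that
    $\langle 1,a\rangle\langle 1,b\rangle\in J_E$ if and only if
    $a\in E$ or $b\in E(a)$. This identifies $G$ and the groups $D(a)$.
    Two distinct quadratic extensions of $E$ meet in $E$, so distinct
    groups $D(a)$, $a\neq 1$, meet trivially.

    Let $\varphi$ be a diagonal form of dimension less than $2^k$ whose
    class lies in $I^k(F)+J_E$. By \eqref{eq:J} there is a $j$-fold form
    $\pi\in\Pi$ with $\pi\varphi\in I^{k+j}(F)$. Since
    $\dim\pi\varphi<2^{k+j}$, Theorem~\ref{th:bil}(\ref{it:bap}) gives
    $\pi\varphi=0$. Hence $\varphi\in J_E$. This proves AP($k$), and
    with it (W1).

    It remains to check (W2). To avoid confusion with the addition of
    $F$, we write $\langle a\rangle$ for the image of $a\in F^\times$ in
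    $W(F/E)$. For $x,y,x+y\neq 0$,
    Theorem~\ref{th:bil}(\ref{it:bpres}) gives
    $\langle x,y\rangle=\langle x+y,xy(x+y)\rangle$. By induction on
    $m$, every nonzero $a\in Ex_1+\dots+Ex_m$ satisfies
    \begin{equation}\label{eq:rep}
        \langle x_1,\dots,x_m\rangle=\langle a,y_2,\dots,y_m\rangle
        \quad\text{in } W(F/E)
    \end{equation}
    for some $y_i$. Now suppose that
    $\varphi=\langle a_1,\dots,a_n\rangle$ and
    $\psi=\langle b_1,\dots,b_n\rangle$ are equal in $W(F/E)$.

    Assume first that $a_1,\dots,a_n$ are linearly dependent over $E$.
    We claim that
    $\langle a_2,\dots,a_n\rangle=\langle a_1,c_3,\dots,c_n\rangle$ for
    some $c_i$. If $a_1\in\sum_{i\ge 2}Ea_i$, this is \eqref{eq:rep}.
    Otherwise one of $a_2,\dots,a_n$ is a combination of the others. By
    \eqref{eq:rep} the form $\langle a_2,\dots,a_n\rangle$ can then be
    written with two equal entries, and both may be replaced by $a_1$.
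    The claim follows. Since
    $\langle a_1,a_1\rangle=0=\langle b_1,b_1\rangle$, we may take
    $a=a_1$ and $b=b_1$ in (W2).

    Now assume that the $a_i$ are independent over $E$. Choose
    $\pi\in\Pi$ with $\pi\varphi=\pi\psi$ in $W(F)$. The diagonal
    entries of $\pi\varphi$ are independent over $F^2$, so this form is
    anisotropic. By Theorem~\ref{th:bil}(\ref{it:baniso}) it is
    isometric to $\pi\psi$, and hence it represents $b_1$. Therefore
    $b_1\in Ea_1+Ea$ for some nonzero $a\in\sum_{i\ge 2}Ea_i$. Two
    applications of \eqref{eq:rep} give (W2).
\end{proof}

\section{Notation and Lemmas}

If $R_0$ is an abstract Witt ring with group $G_0$, then $R_0[\Delta]$
is an abstract Witt ring with group $G_0\times\Delta$
\cite[Chapter 5]{M1}. For $a\in G_0\setminus\{1\}$ the group $D(a)$ is
the same in both rings, and for $a\notin G_0$ we have $D(a)=\{1,-a\}$.
By Theorem~\ref{th:awr}(\ref{it:pres}), these groups determine
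$R_0[\Delta]$.

For the rest of this section $R$ is partitioned. We first treat the case
$-1\neq 1$.

\begin{lemma}\label{le:minus}
    If $-1\neq 1$ in $R$, then $R\simeq R_0[\Delta]$ with $R_0=\Z$ or
    $R_0$ totally degenerate.
\end{lemma}

\begin{proof}
    Suppose first that $|D(a)|\le 2$ for all $a\neq 1$. Then
    $D(a)=\{1,-a\}$ for $a\neq\pm 1$. This group does not contain $-1$,
    so $D(-1)\subset\{\pm 1\}$. Hence $R$ is $\Z[\Delta]$ or
    $(\Z/4\Z)[\Delta]$, according as $D(-1)$ is trivial or not.

    Now suppose that $a\neq 1$ and $|D(a)|\ge 4$. For
    $b\in D(a)\setminus\{1\}$ we have $b\in D(a)\cap D(-b)$. If
    $-b\neq 1$ the two groups are equal, and if $-b=1$ then $D(-b)=G$.
    In either case
    \begin{equation}\label{eq:sub}
        D(a)\subset D(-b)\qquad\text{for all } b\in D(a)\setminus\{1\}.
    \end{equation}
    Choose distinct $b,b'\in D(a)\setminus\{1\}$. Since
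    $(-b)(-b')(-bb')=-1$, it follows from \eqref{eq:basic} and
    \eqref{eq:sub} that $D(a)\subset D(-1)$. Thus $D(a)$ is equal to
    $H:=D(-1)$.

    By \eqref{eq:basic} and \eqref{eq:sub} again, $H\subset D(b)$ for
    $b\in H\setminus\{1\}$, and so $D(b)=H$. Such a $b$ lies in $D(-1)$,
    whence $-1\in D(b)=H$. Since $-a\in D(a)=H$, we obtain $a\in H$.

    The argument applies to every $a\neq 1$ with $|D(a)|\ge 4$.
    Therefore $D(c)=\{1,-c\}$ for $c\notin H$, while $D(b)=H$ for
    $b\in H\setminus\{1\}$. Hence $R\simeq R_0[\Delta]$, where $R_0$ is
    the totally degenerate ring with group $H$.
\end{proof}

From now on assume that $-1=1$, so that $a\in D(a)$. We call the
elements of $G$ \emph{points}, and the cosets of the groups $D(a)$,
$a\neq 1$, \emph{lines}. The group $G$ acts regularly on the points and
permutes the lines.

\begin{lemma}\label{le:veblen}
    Two distinct points $x,y$ lie on exactly one line, namely
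    $L(x,y)=xD(xy)$. If $x,y,z,w$ are distinct and $L(x,y)$ meets
    $L(z,w)$, then $L(x,z)$ meets $L(y,w)$.
\end{lemma}

\begin{proof}
    The line $xD(xy)$ contains $x$ and $y$. If $x$ and $y$ lie in one
    coset of $D(a)$, then $xy\in D(a)\cap D(xy)$, and so $D(a)=D(xy)$.
    This proves the first statement.

    By Theorem~\ref{th:awr}(\ref{it:val}),
    $L(x,y)=D\langle x,y\rangle$. By \eqref{eq:basic},
    \begin{equation}\label{eq:exch}
        u\in D\langle z,w\rangle\iff w\in D\langle z,u\rangle
        \qquad\text{for all } u,z,w\in G.
    \end{equation}
    Let $u\in L(x,y)\cap L(z,w)$. Then
    $w\in D\langle z,u\rangle\subset D\langle z,x,y\rangle
    =D\langle y,x,z\rangle$. Hence there is $v\in D\langle x,z\rangle$
    with $w\in D\langle y,v\rangle$. By \eqref{eq:exch},
    $v\in L(x,z)\cap L(y,w)$.
\end{proof}

Lines may have only two points. To remove these we set
\begin{equation*}
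    G_0=\{1\}\cup\{a\in G\setminus\{1\} : |D(a)|\ge 4\}.
\end{equation*}

\begin{lemma}\label{le:G0}
    The set $G_0$ is a subgroup of $G$, and $D(a)\subset G_0$ for
    $a\in G_0\setminus\{1\}$.
\end{lemma}

\begin{proof}
    Let $a\in G_0\setminus\{1\}$. If $b\in D(a)\setminus\{1\}$ then
    $D(b)=D(a)$, which gives the second statement.

    It remains to show that $ab\in G_0$ when $b\in G_0\setminus D(a)$.
    Here $D(a)\cap D(b)=\{1\}$. Choose $a'\in D(a)\setminus\{1,a\}$ and
    $b'\in D(b)\setminus\{1,b\}$. The lines $L(a,a')=D(a)$ and
    $L(b,b')=D(b)$ meet at $1$, so by Lemma~\ref{le:veblen} the line
    $L(a,b)$ meets $L(a',b')$. The common point is not $a$, since
    otherwise $b'\in L(a,a')=D(a)$. In the same way it is not $b$. Thus
    $L(a,b)=aD(ab)$ has more than two points, and $ab\in G_0$.
\end{proof}

Finally we construct the field.

\begin{proposition}\label{pr:field}
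    Suppose that $D(a)\neq G_0$ for some $a\in G_0\setminus\{1\}$. Then
    there are fields $F^2\subset E\subset F$ of characteristic $2$, with
    $[F:E]\ge 4$, and an isomorphism $G_0\simeq F^\times/E^\times$ under
    which $D(t)=E(t)^\times/E^\times$ for all $t\in F\setminus E$.
\end{proposition}

\begin{proof}
    By Lemmas~\ref{le:veblen} and \ref{le:G0}, the set $G_0$ and the
    lines contained in it satisfy conditions (a) and (b) of
    Theorem~\ref{th:vy}. Two distinct cosets of $D(a)$ in $G_0$ are
    disjoint lines, so (c) holds as well. Let $V$ and $E$ be as in that
    theorem.

    Let $\Gamma$ be the group of semilinear bijections of $V$ which
    induce multiplication by an element of $G_0$. We have an exact
    sequence
    \begin{equation*}
        1\to E^\times\to\Gamma\to G_0\to 1.
    \end{equation*}
    Since $G_0$ is regular on the points, $\Gamma$ is regular on
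    $V\setminus\{0\}$. We claim that $F=\Gamma\cup\{0\}$ is a subring of
    $\End_\Z(V)$. As $-1\in\Gamma$, it is enough to show that
    $1+T\in\Gamma$ for $T\in\Gamma\setminus E^\times$.

    Let $t\neq 1$ be the image of $T$ in $G_0$. For $v\neq 0$ the
    subspace $P_v=Ev+ETv$ has dimension $2$, and it corresponds to the
    coset of $D(t)$ through the point $Ev$. Hence two subspaces $P_v$
    and $P_w$ are equal or meet in $0$.

    Fix $v_0\neq 0$ and let $S\in\Gamma$ satisfy $Sv_0=v_0+Tv_0$. Since
    $Sv_0\in P_{v_0}$, the image of $S$ in $G_0$ lies in $D(t)$. It
    therefore preserves every coset of $D(t)$. So for each $v\neq 0$
    there are unique $\alpha_v,\beta_v\in E$ with
    \begin{equation*}
        Sv=\alpha_v v+\beta_v Tv.
    \end{equation*}
    If $P_v\neq P_w$, then $v,Tv,w,Tw$ are independent. Comparing
    coefficients in $S(v+w)=Sv+Sw$, we find
    \begin{equation*}
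        \alpha_v=\alpha_{v+w}=\alpha_w,\qquad
        \beta_v=\beta_{v+w}=\beta_w.
    \end{equation*}
    If $P_v=P_w$, we compare both $v$ and $w$ with a vector outside this
    subspace. Thus $\alpha_v$ and $\beta_v$ do not depend on $v$. Both
    equal $1$ at $v_0$, so $S=1+T$. This proves the claim, and $F$ is a
    division ring containing $E$.

    Next we show that $F$ is commutative. Let $x\in F\setminus E$ and
    $y\in F^\times$. Because $G_0$ is abelian, there are
    $c,c'\in E^\times$ with
    \begin{equation*}
        yxy^{-1}=cx,\qquad y(1+x)y^{-1}=c'(1+x).
    \end{equation*}
    Then $1+cx=c'+c'x$. Since $1$ and $x$ are left independent over $E$,
    we get $c=c'=1$. So every element of $F\setminus E$ is central.
    These elements generate $F$ additively, and therefore $F$ is a
    field.

    The group $G_0$ has exponent $2$, so $F^2\subset E$. For
    $x\in F\setminus E$ we have $2x=(1+x)^2-1-x^2\in E$, and hence the
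    characteristic is $2$. The map $x\mapsto xv_0$ is an $E$-linear
    bijection $F\to V$, so $[F:E]\ge 4$. It carries $E(T)=E+ET$ onto
    $P_{v_0}$, which shows that $D(t)=E(T)^\times/E^\times$.
\end{proof}

\section{Proofs of Theorem~\ref{th:main} and Corollaries~\ref{co:et}
and \ref{co:ap}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
    The ring $\Z$ and the totally degenerate rings are partitioned, and
    so is $W(F/E)$ by Proposition~\ref{pr:rel}. In a group ring
    $R_0[\Delta]$ the new value groups have order $2$ and meet the group
    of $R_0$ trivially. Hence all the rings listed are partitioned.

    Conversely, let $R$ be partitioned. By Lemma~\ref{le:minus} we may
    assume that $-1=1$. Using Lemma~\ref{le:G0}, write
    $G=G_0\times\Delta$. For $a\notin G_0$ we have $D(a)=\{1,a\}$.

    If $D(a)=G_0$ for all $a\in G_0\setminus\{1\}$, let $R_0$ be the
    totally degenerate ring with group $G_0$ and $-1=1$. Otherwise let
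    $F$ and $E$ be as in Proposition~\ref{pr:field}, and let
    $R_0=W(F/E)$; its value groups are given by
    Proposition~\ref{pr:rel}. In both cases $R$ and $R_0[\Delta]$ have
    the same group, the same element $-1$, and the same groups $D(a)$.
    By Theorem~\ref{th:awr}(\ref{it:pres}) they are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:et}]
    The group $G$ is finite. In case~(\ref{it:insep}) of
    Theorem~\ref{th:main} the field $F$ is imperfect, so $E\supset F^2$
    is infinite. For $t\in F\setminus E$ the elements $t+e$, $e\in E$,
    are distinct modulo $E^\times$. This case therefore cannot occur. A
    finitely generated totally degenerate ring is $\Z/2\Z$ or a direct
    product of copies of $\Z/4\Z$ and $(\Z/2\Z)[C_2]$. Hence $R$ is of
    elementary type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:ap}]
    The property is clear for $\Z$. It holds for totally degenerate
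    rings because $I^2=0$, and for $W(F/E)$ by
    Proposition~\ref{pr:rel}.

    It remains to pass to group rings. Each instance of AP($k$) involves
    only finitely many elements of $\Delta$, so by induction we may take
    $\Delta=\{1,t\}$. Let $I_0$ be the fundamental ideal of $R_0$. For
    $k\ge 2$ we have $I^k=I_0^k\oplus(1-t)I_0^{k-1}$. Write a form of
    dimension less than $2^k$ in $I^k$ as
    \begin{equation*}
        \varphi_0+t\varphi_1=(\varphi_0+\varphi_1)-(1-t)\varphi_1,
    \end{equation*}
    where $\varphi_0,\varphi_1$ are forms over $R_0$ and
    $\dim\varphi_0+\dim\varphi_1<2^k$. Then
    $\varphi_0+\varphi_1\in I_0^k$, and both $\varphi_i$ lie in
    $I_0^{k-1}$. One of them has dimension less than $2^{k-1}$ and is
    therefore zero. The other then lies in $I_0^k$ and is zero as well.
\end{proof}

\section{Proof of Theorem~\ref{th:slots}}

Write $Q=Q(\rho)$. For $a\in Q$ set
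\begin{equation*}
    M_a=|D(a)|,\qquad \ell_a=\{x\in G : (1-a)(1-x)=\rho\}.
\end{equation*}
Then $\ell_a$ is a coset of $D(a)$ contained in $Q$, and $x\in\ell_a$ if
and only if $a\in\ell_x$. For distinct $a,c\in Q$ the set
$\ell_a\cap\ell_c$ is nonempty by Theorem~\ref{th:awr}(\ref{it:slot}).
It is a coset of $D(a)\cap D(c)$, so it has $\lambda$ elements.

Let $A$ be the symmetric $Q\times Q$ matrix with $A_{ac}=1$ for
$c\in\ell_a$ and $A_{ac}=0$ otherwise, and let $J$ be the matrix with
all entries $1$. We have shown that
\begin{equation}\label{eq:gram}
    A^2=\lambda J+\operatorname{diag}(M_a-\lambda).
\end{equation}
The numbers $M_a$ and $\lambda$ are powers of $2$. Suppose, contrary to
the theorem, that $M_a\ge 4\lambda$ for all $a\in Q$.

We show first that $M_a$ does not depend on $a$. Since $A$ commutes with
$A^2$, equation~\eqref{eq:gram} gives
\begin{equation*}
    (\lambda-A_{ac})(M_a-M_c)=0\qquad\text{for all } a,c\in Q.
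\end{equation*}
If the $M_a$ are not all equal, then $\lambda=1$, and $Q$ is a disjoint
union of nonempty sets $X$ and $Y$ with $A_{xy}=1$ for all $x\in X$ and
$y\in Y$. For distinct $x,x'\in X$ we have
$Y\subset\ell_x\cap\ell_{x'}$. Hence one of $X$ and $Y$ consists of a
single element $a$, and $\ell_a\supset Q\setminus\{a\}$. For $c\neq a$
we then have $\ell_c\setminus\{a\}\subset\ell_a\cap\ell_c$, so
$M_c\le 2$. This is a contradiction.

So all $M_a$ are equal to a number $M\ge 4\lambda$. Taking row sums in
\eqref{eq:gram}, we obtain
\begin{equation*}
    \lambda|Q|=M^2-M+\lambda.
\end{equation*}

Assume that $\lambda=1$. By Theorem~\ref{th:awr}(\ref{it:nrd}) the union
of the groups $D(c)$, $c\in Q$, is a subgroup of $G$. These groups meet
pairwise trivially, so the order of the union is
\begin{equation*}
    1+|Q|(M-1)=M(M^2-2M+2).
\end{equation*}
The second factor is greater than $2$ and congruent to $2$ modulo $4$.
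The order is therefore not a power of $2$, which is impossible.

Assume finally that $-1\notin Q$. For $a\in G$ we have
$(1-a)^2=(1-(-1))(1-a)\neq\rho$, so $A$ has trace $0$. The constant
vector is an eigenvector of $A$ with eigenvalue $M$. By \eqref{eq:gram},
the eigenvalues on its orthogonal complement are $\pm\sqrt{M-\lambda}$.
Hence $M=r\sqrt{M-\lambda}$ for an integer $r$, and $M-\lambda$ divides
$M^2$. But $M^2$ is a power of $2$, while $M-\lambda$ has the odd factor
$M/\lambda-1\ge 3$. This contradiction completes the proof. \qed

\end{document}
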